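\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Sig}{\mathbf{\Sigma}^1_2}
\DeclareMathOperator{\Prod}{Prod}
\DeclareMathOperator{\All}{All}
\DeclareMathOperator{\gain}{gain}
\DeclareMathOperator{\loss}{loss}

\title{The Uniform Mean Estimation Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Q$ be a set of probability measures on $\{0,1\}^\N$. We show that some
Borel estimator of the mean vector is consistent in the supremum norm
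throughout $\Q$ if and only if countably many statistics suffice to
approximate every mean vector with positive probability. No criterion of lower
logical complexity exists: the property is $\Sig$-complete, already for Borel
sets of product measures. It therefore cannot be characterized by forbidden
trees, Cantor sets or priors. In particular, we construct a Borel set of
product measures on which every prior is consistent but no estimator is. If
instead the dependence between coordinates is unrestricted, and the means
range over an analytic set bounded away from $0$ and $1$, then separability of
that set is necessary and sufficient.
\end{abstract}

\section{Main results}
\label{sec:intro}

Let $I$ be a countably infinite set, and let $X=\{0,1\}^I$. A \emph{model} is
a set $\Q$ of Borel probability measures on $X$. The mean vector of a measure
$P$ is $m(P)=(P(x_i=1))_{i\in I}$. We give $[0,1]^I$ its product topology, for
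which the supremum norm $\|\cdot\|$ is lower semicontinuous. A
\emph{statistic} is a Borel map $X^n\to[0,1]^I$. The model $\Q$ is called
\emph{estimable} if there are statistics $T_n$ such that
$$
  \mathbf{E}\,\|T_n(X_1,\ldots,X_n)-m(P)\|\xrightarrow{n\to\infty}0
  \quad\mbox{for every }P\in\Q,
$$
where $X_1,X_2,\ldots$ are i.i.d.\ with law $P$. When the coordinates are the
indicators of a countable class of events, this means that all their
probabilities can be estimated simultaneously.

If $T_n$ must be the empirical mean, this is the Glivenko-Cantelli problem,
which was solved in \cite{VC71,Tal87} (see \cite{CK23} for product measures).
Arbitrary estimators were studied by Cohen, Kontorovich and Weiss \cite{CKW}
for product measures, and in general by Devale, Devulapalli and Hanneke
\cite{DDH}, who call estimable models \emph{UME-learnable}. These papers
settle special cases and leave open which models are estimable. We give a
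necessary and sufficient condition, and we prove that its logical form cannot
be simplified, even for product measures.

It is shown in \cite{DDH} that norm separability of $\{m(P):P\in\Q\}$ is
sufficient for estimability, but not necessary. It becomes necessary once the
countable approximating set is allowed to depend on the sample.

\begin{defn}
A model $\Q$ is \emph{randomly separable} if there is a sequence of statistics
$S_k:X^{n_k}\to[0,1]^I$ such that, for every $P\in\Q$ and $\varepsilon>0$,
$$
  P^{n_k}\big(\|S_k-m(P)\|<\varepsilon\big)>0\quad\mbox{for some }k.
$$
\end{defn}

\begin{thm}
\label{thm:char}
For any model $\Q$, these four conditions are equivalent:
\begin{enumerate}
\item $\Q$ is estimable.
\item There are statistics $T_n$ such that
$\|T_n(X_1,\ldots,X_n)-m(P)\|\to0$ a.s.\ for every $P\in\Q$.
\item For every $\varepsilon>0$, the model is a countable union of submodels,
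each of which has a statistic $T$ with
$P^n(\|T-m(P)\|<\varepsilon)>1-\varepsilon$ for all its members $P$.
\item $\Q$ is randomly separable.
\end{enumerate}
\end{thm}

Constant statistics give the separability theorem of \cite{DDH}, and merging
sequences of statistics gives their theorem that a countable union of
estimable models is estimable.

Theorem \ref{thm:char} is elementary, and one would like to complement it by a
description of the obstructions. Results of that kind are common in learning
theory: a problem is hard exactly when it contains a certain configuration,
such as an infinite tree \cite{BHMHY}. One natural candidate for such a
configuration is examined and rejected in \cite[section 5]{DDH}. Our principal
result is that no candidate can succeed.

To state it, let $\mathcal{P}(X)$ be the space of probability measures on $X$.
A \emph{Borel family of models} is a Borel set
$\Q\subseteq\Lambda\times\mathcal{P}(X)$, where $\Lambda$ is Polish. Its
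sections are written $\Q_a$. Recall that a set is $\Sig$ if it is a projection
of a coanalytic set. Such a set is \emph{complete} if every $\Sig$ set is a
preimage of it under a Borel map.

\begin{thm}
\label{thm:complete}
For every Borel family of models, the set
$\{a\in\Lambda:\Q_a\mbox{ is estimable}\}$ is $\Sig$. There is a Borel family
of models, all consisting of product measures, for which this set is
$\Sig$-complete.
\end{thm}

Random separability asks for one countable object that works for every
$P\in\Q$, so its form matches this lower bound. Since the complement of a
complete $\Sig$ set is not $\Sig$, we also obtain the following.

\begin{cor}
\label{cor:obstruction}
For the family of product models in Theorem \ref{thm:complete}, there is no
Polish space $\Omega$ and coanalytic set
$\mathcal{O}\subseteq\Lambda\times\Omega$ such that $\Q_a$ fails to be
estimable exactly when $(a,\omega)\in\mathcal{O}$ for some $\omega$.
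\end{cor}

Here $\omega$ may code a tree, a compact submodel, or a prior on the model,
subject to any coanalytic requirement. Priors are the usual source of lower
bounds in statistics, and their failure can be seen in a single model. For
$M\subseteq[0,1]^I$, write
$$
  \Prod(M)=\{P_p:p\in M\},\qquad \All(M)=\{P:m(P)\in M\},
$$
where $P_p$ is the product measure with mean $p$.

\begin{thm}
\label{thm:bayes}
There is a Borel set $M\subseteq[0,1]^I$ such that $\Prod(M)$ is not
estimable, although every Borel probability measure on $M$ is concentrated on
a Borel set $M'$ for which $\Prod(M')$ is estimable.
\end{thm}

In this model every prior is consistent in the supremum norm. Indeed, draw $p$
from the prior and $p'$ from the posterior given $n$ observations. Each has
the same joint law with the data, so
$\mathbf{E}\|p'-p\|\le2\,\mathbf{E}\|T_n-p\|\to0$, where $T_n$ is consistent
on $M'$.

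A simple obstruction does exist for nondegenerate models that are specified by
their means alone. For these models the separability theorem of \cite{DDH} has
a converse.

\begin{thm}
\label{thm:sep}
Let $\delta>0$, and let $M\subseteq[\delta,1-\delta]^I$ be analytic. Then
these conditions are equivalent:
\begin{enumerate}
\renewcommand{\theenumi}{\alph{enumi}}
\item $\All(M)$ is estimable.
\item $M$ is norm separable.
\item For no $\varepsilon>0$ does $M$ contain a Cantor set whose points have
pairwise norm distances greater than $\varepsilon$.
\end{enumerate}
\end{thm}

The set $M=\{0,1\}^I$ shows that $\delta>0$ is needed. Nor can $\All(M)$ be
replaced by $\Prod(M)$, as the binary tree model of
\cite[Proposition 9]{DDH} shows.

The papers \cite{CKW,DDH} do not specify a measurability class for estimators.
Theorem \ref{thm:char} does not depend on our choice of Borel maps: its proof
applies equally to universally measurable statistics, or to statistics that
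are measurable for the completion of each $P^n$, $P\in\Q$. The other three
theorems concern Borel estimators, and some restriction of this kind is needed
(section \ref{sec:meas}). We do not know whether the product models in
Theorem \ref{thm:complete} can be chosen compact.

General criteria for the existence of consistent estimators go back to Le Cam
and Schwartz \cite{LS60}. The estimator in Theorem \ref{thm:char} is a version
of the elimination procedure of \cite{DDH}, applied to random candidates.
Blackwell \cite{Bla80} showed that a limit in probability cannot be read off a
binary sequence by a Borel function. Mauldin, Preiss and von Weizs\"acker
\cite{MPW83} showed that a parameter can be identifiable from one observation
under every prior without being identifiable by a single Borel map. The proof
of Theorem \ref{thm:sep} extends Blackwell's idea, of playing dependent errors
against Baire category, to any number of independent observations. The use of
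non-dominating sets to prove $\Sig$-completeness, and thereby to exclude
obstruction theorems, is due to Todor\v{c}evi\'c and Vidny\'anszky \cite{TV21}
in the setting of Borel graphs. Our reduction starts from a complete set of
Adams and Kechris \cite{AK00}, as does one in \cite{KW}.

The main difficulty is that a product measure has no dependent errors to
exploit. The new ingredient that replaces them is Proposition
\ref{prop:insens}: under generic sparse independent noise, no Borel set can
detect the insertion of boundedly many distant ones. We use it to hide a
branch of a tree from any given sequence of estimators.

Theorem \ref{thm:char} is proved in section \ref{sec:char}. Section
\ref{sec:bayes} contains the main construction and the proof of Theorem
\ref{thm:bayes}, from which Theorem \ref{thm:complete} is derived in section
\ref{sec:complete}. Section \ref{sec:sep} proves Theorem \ref{thm:sep}. The
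facts (F1)--(F7) from descriptive set theory that we use are stated in
Appendix \ref{app:dst}. Throughout, $\N=\{1,2,\ldots\}$ and
$[n]=\{1,\ldots,n\}$.

\section{Proof of Theorem \ref{thm:char}}
\label{sec:char}

\subsection{$2\Rightarrow1\Rightarrow3\Rightarrow4$}

The first implication is bounded convergence. For the second, take the
submodels
$\{P\in\Q:P^n(\|T_n-m(P)\|<\varepsilon)>1-\varepsilon\}$, $n\in\N$. For the
third, collect the statistics given by condition 3 for
$\varepsilon=1/2,1/3,\ldots$

\subsection{$4\Rightarrow2$}

Identify $I$ with $\N$. Apply each $S_k$ to the consecutive disjoint blocks of
length $n_k$ of the sample, and list all the resulting vectors as
$Y_1,Y_2,\ldots$ Let $\hat m_n$ be the empirical mean. For $s\in\N$, let
$V_s(n)$ be the first $Y_l$ that uses only the first $n$ observations and
satisfies
\begin{equation}
\label{eq:test}
  \max_{i\le n}|Y_l(i)-\hat m_n(i)|\le2^{-s}+n^{-1/3}.
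\end{equation}
Set $V_s(n)=0$ if there is none. Let $s(n)$ be the largest $s\le n$ such that
$\|V_s(n)-V_t(n)\|\le2^{1-t}$ for all $t\le s$, and put $T_n=V_{s(n)}(n)$.

Fix $P\in\Q$ and write $m=m(P)$. Random separability and independence of the
blocks give $\inf_l\|Y_l-m\|=0$ a.s. Hoeffding's inequality and the
Borel-Cantelli lemma show that, a.s.,
$\max_{i\le n}|\hat m_n(i)-m(i)|\le n^{-1/3}$ for all large $n$. We work on
the intersection of these two events.

A vector $Y_l$ with $\|Y_l-m\|\le2^{-s}$ satisfies \eqref{eq:test} for all
large $n$. Any other $Y_l$ differs from $m$ by more than $2^{-s}$ in some
fixed coordinate, so it violates \eqref{eq:test} for all large $n$. Hence, for
each $s$, we eventually have $\|V_s(n)-m\|\le2^{-s}$. For each $t$ it follows
that eventually $s(n)\ge t$, and then $\|T_n-m\|\le3\cdot2^{-t}$. \qed

\section{Proof of Theorem \ref{thm:bayes}}
\label{sec:bayes}

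The parameter of our model is a branch $r$ of an infinitely branching tree,
together with a noise intensity $w$. We show that $r$ can be recovered by
anyone who knows an upper bound for infinitely many of its terms, and that
without such a bound it cannot be recovered.

\subsection{Construction}

The index set is the set $\T$ of nonempty finite strictly increasing sequences
of positive integers. Let $R\subseteq\N^\N$ be the Polish space of infinite
strictly increasing sequences. We write $|\tau|$ for the length of $\tau$,
$r|k$ for the initial segment of $r$ of length $k$, and
$\sigma\subseteq\tau$ if $\sigma$ is an initial segment of $\tau$. Put
$\langle r\rangle=\{r|k:k\in\N\}$. To a node $\tau$ of length $k$ we attach
the interval
$$
  J(\tau)=\{j\in\N:\tau_{k-1}<j\le\tau_k\},\qquad\tau_0=0.
$$
Along any branch these intervals partition $\N$.

Fix weights $\kappa_\sigma>0$ for $\sigma\in\T\cup\{\varnothing\}$, with
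$\kappa_\varnothing=1$ and $\sum_\sigma\kappa_\sigma<\infty$. Define
$$
  F(\sigma,j)=\{\tau\in\T:\sigma\subseteq\tau,\ |\tau|\ge2|\sigma|,\
  j\in J(\tau)\},
$$
and for $w:\T\to\mathbb{R}$ put
$$
  N_j(w)=\sup_\sigma\frac1{\kappa_\sigma}\sum_{\tau\in F(\sigma,j)}|w(\tau)|,
  \qquad N(w)=\sup_jN_j(w).
$$
The functions with $N(w)<\infty$ form a Banach space. Taking
$\sigma=\varnothing$ shows that $N(w)\ge\|w\|$. For a single node we have
\begin{equation}
\label{eq:node}
  N(\one_\tau)=\max\{\kappa_\sigma^{-1}:\sigma\subseteq\tau,\
  2|\sigma|\le|\tau|\}.
\end{equation}
Let $W$ be the $N$-closure of the set of finitely supported functions
$\T\to[0,1]$. It is a Polish space, and it is preserved by changing finitely
many values within $[0,1]$. Every $w\in W$ belongs to $c_0(\T)$ and satisfies
$N_j(w)\to0$ as $j\to\infty$.

For $r\in R$ and $w\in W$, define
$$
  p^{r,w}=w+\tfrac12(1-w)\one_{\langle r\rangle},\qquad
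  P_{r,w}=P_{p^{r,w}},\qquad M=\{p^{r,w}:r\in R,\ w\in W\}.
$$
We identify points of $X$ with subsets of $\T$, and points of $X^n$ with
subsets of $\T\times[n]$. Then $P_{r,w}^n$ is the law of $x\cup H$, where $x$
has law $P_w^n$ and $H$ is an independent subset of
$\langle r\rangle\times[n]$ chosen by fair coin tosses.

For $Z\subseteq\T$, there is at most one $r$ such that $Z$ is infinite and
$Z\setminus\langle r\rangle$ is finite. Call it $\beta(Z)$, and give $\beta$ a
fixed value when there is none. The map $\beta$ is Borel by (F3). As
$w\in c_0(\T)$,
\begin{equation}
\label{eq:round}
  \|q-p^{r,w}\|<1/8\quad\mbox{implies}\quad\beta(\{\tau:q(\tau)>1/4\})=r.
\end{equation}
In particular the continuous map $(r,w)\mapsto p^{r,w}$ is injective, so $M$
is Borel by (F3).

\subsection{Recovering the branch from a bound}

For $b\in\N^\N$ put $b^*(i)=\max(b_{2i},b_{2i+1})$, and for $x\in X$ put
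$$
  Z_b(x)=\{\sigma\in\T:x\cap F(\sigma,b^*(|\sigma|))\ne\varnothing\}.
$$

\begin{lem}
\label{lem:decode}
If $r_k\le b_k$ for infinitely many $k$, then
$P_{r,w}(\beta(Z_b(x))=r)\ge1/2$ for every $w\in W$.
\end{lem}

\begin{proof}
If $\sigma\notin\langle r\rangle$, then $F(\sigma,j)$ is disjoint from
$\langle r\rangle$ for all $j$, so
$P_{r,w}(\sigma\in Z_b)\le N(w)\kappa_\sigma$. These bounds are summable. Thus
$Z_b\setminus\langle r\rangle$ is a.s.\ finite.

By assumption $b^*(i)\ge r_{2i}$ for infinitely many $i$. For such $i$, the
index $l$ with $b^*(i)\in J(r|l)$ satisfies $l\ge2i$. Hence
$r|l\in F(r|i,b^*(i))$, and $P_{r,w}(r|i\in Z_b)\ge1/2$. By Fatou's lemma,
$Z_b$ is infinite with probability at least $1/2$.
\end{proof}

Let $u$ range over the finitely supported rational elements of $W$. Since
$\|p^{r,u}-p^{r,w}\|\le\|u-w\|$, the countably many statistics
\begin{equation}
\label{eq:stat}
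  S_{b,u}(x)=p^{\beta(Z_b(x)),u}
\end{equation}
show that the submodel of those $P_{r,w}$ with $r_k\le b_k$ infinitely often
is randomly separable.

\subsection{Generic noise}

For $n,L,s\in\N$, let $\A_n(L,s)$ be the collection of sets
$A\subseteq\T\times[n]$ whose projection $\bar A\subseteq\T$ satisfies
$$
  |\bar A|\le L,\qquad N(\one_\tau)\le L\ \mbox{ and }\ \min J(\tau)>s
  \quad\mbox{for all }\tau\in\bar A.
$$
This collection is countable and closed under taking subsets.

\begin{defn}
A Borel set $B\subseteq X^n$ is \emph{insensitive at} $w\in W$ if, for every
$L$,
$$
  \lim_{s\to\infty}\ \sup_{A\in\A_n(L,s)}
  P_w^n\big(\one_B(x\cup A)\ne\one_B(x)\big)=0.
$$
\end{defn}

\begin{prop}
\label{prop:insens}
Every Borel set $B\subseteq X^n$ is insensitive at comeager many $w\in W$.
\end{prop}

\begin{proof}
The sets with this property form an algebra. It contains the clopen sets,
because a clopen set depends on finitely many nodes and none of them occurs in
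$\A_n(L,s)$ for large $s$. So it suffices to treat an increasing union
$B=\bigcup_lB_l$ of sets with the property. Write
$$
  \loss_w(A)=P_w^n(x\in B,\ x\cup A\notin B),\qquad
  \gain_w(A)=P_w^n(x\notin B,\ x\cup A\in B).
$$
For every $l$,
$$
  \loss_w(A)\le P_w^n(B\setminus B_l)+P_w^n(x\in B_l,\ x\cup A\notin B_l).
$$
Hence, on the comeager set where all $B_l$ are insensitive,
\begin{equation}
\label{eq:loss}
  \lim_{s\to\infty}\ \sup_{A\in\A_n(L,s)}\loss_w(A)=0
  \quad\mbox{for every }L.
\end{equation}

To bound the gain, we show that it would allow us to increase the Borel
function $f(w)=P_w^n(B)$ by a small perturbation of $w$. By (F2), the
restriction of $f$ to some dense $G_\delta$ set $G\subseteq W$ is continuous.
For finite $K\subseteq\T$ and rational $0<\gamma\le1/2$, put
$$
  w^{K,\gamma}=w+\gamma(1-w)\one_K.
$$
This defines a homeomorphism from the dense open set $\{w>0\mbox{ on }K\}$ onto
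the open set $\{w>\gamma\mbox{ on }K\}$ of $W$. So comeager many $w$ satisfy
\begin{equation}
\label{eq:inG}
  w^{K,\gamma}\in G\quad\mbox{for all }K\mbox{ and }\gamma.
\end{equation}

Fix $L$ and a rational $\eta>0$. For each ball
$O=\{w\in W:N(w-c)<\rho\}$ with $c\in W$, choose a rational
$0<\gamma_O\le1/2$ with $\gamma_OL^2\le\rho/2$, and let
$$
  U_O=\Big\{w\in G\cap O:f(w)>\sup_{G\cap O}f-\eta\,\gamma_O^{nL}\Big\}.
$$
This is a nonempty subset of $O$ that is relatively open in $G$. Thus
$\bigcup_OU_O$ is open and dense in $G$, and comeager in $W$.

Let $w\in U_O$ satisfy \eqref{eq:loss} and \eqref{eq:inG}, and write
$\gamma=\gamma_O$. Take $s$ so large that $N_j(w-c)\le\rho/4$ for all $j>s$.
Let $A\in\A_n(L,s)$ and $w'=w^{\bar A,\gamma}$. For $j\le s$ no set
$F(\sigma,j)$ meets $\bar A$, so $N_j(w'-c)=N_j(w-c)$. For $j>s$ we have
$N_j(w'-c)\le\rho/4+\gamma L^2\le3\rho/4$. Therefore $w'\in G\cap O$.

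Choose a subset $A'$ of $\bar A\times[n]$, independently of $x\sim P_w^n$, by
including each element independently with probability $\gamma$. Then
$x\cup A'$ has law $P_{w'}^n$, and $A'=A$ with probability at least
$\gamma^{nL}$. Consequently
\begin{align*}
  \eta\,\gamma^{nL}>f(w')-f(w)
  &=\mathbf{E}[\gain_w(A')-\loss_w(A')]\\
  &\ge\gamma^{nL}\gain_w(A)-\sup_{A''\in\A_n(L,s)}\loss_w(A'').
\end{align*}
As $\gamma$ does not depend on $s$ or $A$, \eqref{eq:loss} gives
$$
  \limsup_{s\to\infty}\ \sup_{A\in\A_n(L,s)}\gain_w(A)\le\eta.
$$
Intersecting over the countably many pairs $(L,\eta)$ finishes the proof.
\end{proof}

\subsection{Hiding the branch}

The next result carries an extra parameter $y$, which is needed only in
section \ref{sec:complete}.

\begin{prop}
\label{prop:hide}
Let $Y$ be a Polish space, and let $g_n:Y\times X^n\to R$ be Borel maps for
$n\in\N$. There are Borel maps $r:Y\to R$ and $w:Y\to W$ such that
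$$
  P_{r(y),w(y)}^n\big(g_n(y,x)=r(y)\big)=0
  \quad\mbox{for all }y\in Y\mbox{ and }n\in\N.
$$
\end{prop}

\begin{proof}
By (F1), choose a complete metric $d_n$ on $Y\times X^n$ that induces a finer
Polish topology in which $g_n$ is continuous. Add to $d_n$ the pullback under
$g_n$ of the metric $2^{-\min\{k:r_k\ne r'_k\}}$ on $R$. This preserves the
topology and completeness. Now the values of $g_n$ at two points with distance
less than $2^{-k}$ agree in their first $k$ terms. Let $\mathcal{B}_n$ be a
countable base for $d_n$.

\emph{Choice of $w$.} Consider the pairs $(y,w)$ such that all the sets
$$
  \{x:(y,x\cup A_0)\in B\},\qquad n\in\N,\quad B\in\mathcal{B}_n,\quad
  A_0\subseteq\T\times[n]\mbox{ finite},
$$
are insensitive at $w$. These pairs form a Borel set by (F4), and its section
at every $y$ is comeager by Proposition \ref{prop:insens}. So (F5) provides a
Borel choice $w=w(y)$.

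From now on we suppress $y$. The fibre $\{y\}\times X^n$ is closed, so $d_n$
is a complete metric on $X^n$. For all $n,A_0,L$ and $\varepsilon>0$ we have
\begin{equation}
\label{eq:close}
  \lim_{s\to\infty}\ \sup_{A\in\A_n(L,s)}
  P_w^n\big(d_n(x\cup A_0\cup A,\,x\cup A_0)\ge\varepsilon\big)=0.
\end{equation}
Indeed, finitely many members of $\mathcal{B}_n$ of diameter less than
$\varepsilon$ cover $x\cup A_0$ with probability as close to one as we wish.
By insensitivity, the probability that inserting $A$ changes membership in one
of them tends to zero uniformly in $A$.

\emph{Choice of $r$.} Given $r_1,\ldots,r_{k-1}$, let $L_k$ be the least
integer that is at least $k$ and at least $\kappa_\sigma^{-1}$ for all
$\sigma\subseteq r|(k-1)$. Let $r_k$ be the least integer greater than
$r_{k-1}$ (with $r_0=0$) such that
\begin{equation}
\label{eq:choice}
  P_w^n\Big(d_n(x\cup A_0\cup A,\,x\cup A_0)\ge2^{-k}
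  \ \mbox{ or }\ g_n(x\cup A_0)_k\ge r_k\Big)\le2^{-k}
\end{equation}
whenever $n\le k$, $A_0\subseteq\{r|1,\ldots,r|(k-1)\}\times[n]$ and
$A\in\A_n(L_k,r_k)$. There are finitely many pairs $(n,A_0)$, so $r_k$ exists
by \eqref{eq:close}. It depends on $y$ in a Borel way by (F4).

\emph{Verification.} Fix $n$, and represent a sample from $P_{r,w}^n$ as
$x\cup H$. Call a level $k$ \emph{void} if $H$ is disjoint from
$\{r|k\}\times[n]$. Levels are void independently with probability $2^{-n}$.
So, almost surely, the interval $(k,2k]$ contains a void level for all large
$k$. Condition on such an $H$, and choose void levels
$$
  n\le k(1)<k(2)<\cdots\qquad\mbox{with}\quad k(i+1)\le2k(i).
$$
Let $H_i$ be the part of $H$ on the levels below $k(i)$, and put
$x_i=x\cup H_i$.

Write $k=k(i)$. Since level $k$ is void, $H_{i+1}\setminus H_i$ involves only
nodes $r|l$ with $k<l<2k$. There are fewer than $k$ such nodes. Each satisfies
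$\min J(r|l)>r_k$, and $N(\one_{r|l})\le L_k$ by \eqref{eq:node}. Thus
$H_{i+1}\setminus H_i\in\A_n(L_k,r_k)$, and \eqref{eq:choice} applies with
$A_0=H_i$. By the Borel-Cantelli lemma, for almost every $x$ and all large $i$,
$$
  d_n(x_{i+1},x_i)<2^{-k(i)}\qquad\mbox{and}\qquad
  g_n(x_i)_{k(i)}<r_{k(i)}.
$$
The sequence $(x_i)$ is therefore Cauchy for $d_n$. Its limit must be its
limit in the product topology, which is $x\cup H$. For large $i$, the term
$g_n(x_{i'})_{k(i)}$ is the same for all $i'\ge i$. Continuity of $g_n$ now
gives $g_n(x\cup H)_{k(i)}<r_{k(i)}$. Hence $g_n(x\cup H)\ne r$ almost surely.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bayes}]
By (F3), a probability measure on $M$ is the image of a probability measure
$\Pi$ on $R\times W$. Choose $b$ with $\Pi(r_k>b_k)\le2^{-k}$ for all $k$. The
Borel set
$$
  M'=\{p^{r,w}:w\in W,\ r_k\le b_k\mbox{ for infinitely many }k\}
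$$
has full measure, and $\Prod(M')$ is estimable by \eqref{eq:stat} and Theorem
\ref{thm:char}.

Suppose that $T_n$ were consistent on $\Prod(M)$, and let
$g_n=\beta(\{\tau:T_n(\tau)>1/4\})$. By \eqref{eq:round},
$P_{r,w}^n(g_n=r)\to1$ for all $r$ and $w$. This contradicts Proposition
\ref{prop:hide}, applied with $Y$ a single point.
\end{proof}

\subsection{A remark on universally measurable estimators}
\label{sec:meas}

Under the continuum hypothesis there is a medial limit \cite{Mey73}. This is a
positive linear extension of the limit to bounded sequences that is
universally measurable on $[0,1]^\N$ and commutes with integration. Let
$\xi_\sigma(x)$ be the medial limit in $j$ of the indicator of
$\{x\cap F(\sigma,j)\ne\varnothing\}$. Under $P_{r,w}$ its expectation is at
least $1/2$ for $\sigma\in\langle r\rangle$, and at most $N(w)\kappa_\sigma$
otherwise. The proof of Lemma \ref{lem:decode} then gives
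$\beta(\{\sigma:\xi_\sigma>1/4\})=r$ with probability at least $1/3$. So under
the continuum hypothesis, $\Prod(M)$ has a consistent universally measurable
estimator. All theorems of this paper are proved in ZFC.

\section{Proof of Theorem \ref{thm:complete}}
\label{sec:complete}

\subsection{The upper bound}

Every sequence of statistics has the form
$$
  T_n(x)(i)=\sup\{t\in\mathbb{Q}\cap[0,1]:(x,i,t)\in B\},\qquad
  \sup\varnothing=0,
$$
for a Borel set $B\subseteq(\bigsqcup_nX^n)\times I\times\mathbb{Q}$, and
every such $B$ defines a sequence of statistics. Use (F6) to code these sets
by the elements $c$ of a coanalytic set $D$, and write $T_n^c$ for the
corresponding statistics.

For $c\in D$, both membership and nonmembership in the coded set are given by
analytic conditions. Hence the relation $\|T_n^c(x)-m(P)\|>\varepsilon$ agrees,
for $c\in D$, with an analytic relation in $(c,P,x)$. By (F4), the statement
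\begin{quote}
there are $P\in\Q_a$ and a rational $\varepsilon>0$ such that
$P^n(\|T_n^c-m(P)\|>\varepsilon)>\varepsilon$ for infinitely many $n$
\end{quote}
agrees, for $c\in D$, with an analytic relation in $(a,c)$. The model $\Q_a$
is estimable if and only if this statement fails for some $c\in D$. That is a
$\Sig$ condition.

\subsection{The lower bound}

Let $\Lambda$ be the Polish space of trees on $\N\times\N$, and let
$C_a\subseteq\N^\N\times\N^\N$ be the closed set of infinite branches of
$a\in\Lambda$. By (F7), it suffices to construct a Borel family of product
models such that $\Q_a$ is estimable exactly when $C_a$ contains the graph of
a Borel map $\N^\N\to\N^\N$.

For $y\in\N^\N$, $r\in R$ and $t\in\N$, consider the compact set
$$
  K(a,y,r,t)=\{z:(y,z)\in C_a,\ z_k\le\max(r_k,t)\mbox{ for all }k\}.
$$
By K\"onig's lemma, the triples $(a,y,r)$ for which it meets a given cylinder
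form a closed set. Let
$$
  D_a=\{(y,r):K(a,y,r,t)=\varnothing\mbox{ for every }t\}.
$$
The relation $(y,r)\in D_a$ is Borel. It holds exactly when every $z$ with
$(y,z)\in C_a$ satisfies $z_k>r_k$ for infinitely many $k$.

Take the index set $I=\T\sqcup(\N\times\N)$, and let
$e(y)\in\{0,1\}^{\N\times\N}$ be the indicator of the graph of $y$. Define
$$
  \Q_a=\Prod\big(\{(p^{r,w},e(y)):(y,r)\in D_a,\ w\in W\}\big).
$$
This is a Borel family by (F3). An observation consists of a draw from
$P_{r,w}$ together with the exact value of $y$.

Suppose that $b:\N^\N\to\N^\N$ is Borel and $(y,b(y))\in C_a$ for all $y$. If
$(y,r)\in D_a$, then $r_k<b(y)_k$ infinitely often. By Lemma \ref{lem:decode},
the statistics
$$
  (x,e(y))\mapsto(S_{b(y),u}(x),e(y)),
$$
extended by zero to all other observations, show that $\Q_a$ is randomly
separable. So $\Q_a$ is estimable.

Conversely, suppose that $\Q_a$ is estimable. Applying \eqref{eq:round} to the
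$\T$-coordinates of a consistent estimator, we obtain Borel maps $g_n$ such
that
$$
  P_{r,w}^n(g_n(y,x)=r)\to1\quad\mbox{for all }(y,r)\in D_a\mbox{ and }w\in W.
$$
The Borel map $r(y)$ of Proposition \ref{prop:hide} must therefore satisfy
$(y,r(y))\notin D_a$ for every $y$. Let $t(y)$ be the least $t$ for which
$K(a,y,r(y),t)$ is nonempty, and let $b(y)$ be the lexicographically least
point of this compact set. Each term of $b(y)$ is determined by which
cylinders meet the set, so $b$ is Borel. Its graph lies in $C_a$. \qed

\section{Proof of Theorem \ref{thm:sep}}
\label{sec:sep}

The implication $b\Rightarrow a$ is \cite[Theorem 7]{DDH}, and it also follows
from Theorem \ref{thm:char}. We prove $c\Rightarrow b$ and $a\Rightarrow c$.

\subsection{$c\Rightarrow b$}

This is a standard perfect set argument. If $M$ is not norm separable, then
for some $\varepsilon>0$ it cannot be covered by countably many sets of norm
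diameter at most $\varepsilon$. Let $\pi:\N^\N\to M$ be a continuous
surjection. Delete from $\N^\N$ every cylinder whose image has such a cover.
What remains is a nonempty closed set $Z$, and every nonempty relatively open
subset of $Z$ has an image of norm diameter greater than $\varepsilon$.

The relation $\|q-q'\|>\varepsilon$ is open in the product topology. So each
nonempty relatively open subset of $Z$ contains two nonempty relatively clopen
sets, of arbitrarily small diameter, such that $\|\pi(z)-\pi(z')\|>\varepsilon$
for $z$ in the first and $z'$ in the second. Iterating gives a Cantor set in
$Z$ whose image violates $c$.

\subsection{$a\Rightarrow c$}

Suppose that $C\subseteq M$ is a Cantor set with pairwise norm distances
greater than $\varepsilon$, and that $T_n$ is consistent on $\All(M)$. Let
$g_n(x)$ be the unique point of $C$ within $\varepsilon/2$ of $T_n(x)$ if
there is one, and a fixed point of $C$ otherwise. Then $g_n$ is Borel by (F3),
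and
\begin{equation}
\label{eq:ident}
  P^n(g_n=m(P))\to1\quad\mbox{whenever }m(P)\in C.
\end{equation}
We will find $P$ for which all these probabilities vanish.

Fix a countable dense set $D\subseteq C$. By (F1), choose a complete metric
$d_n\le1$ on $X^n$, inducing a finer Polish topology, for which $g_n$ is
continuous and the sets $g_n^{-1}(q)$, $q\in D$, are clopen. Let $\lambda$ be
Lebesgue measure on $[0,1)$. Let $\Theta$ be the Polish space of measurable
maps $\theta:[0,1)\to X$, modulo null sets, with convergence in measure. Write
$m(\theta)=\int\theta\,d\lambda$ and
$\theta^{\otimes n}(t_1,\ldots,t_n)=(\theta(t_1),\ldots,\theta(t_n))$. On
$\Theta$ we also use the stronger metric
$$
  \rho(\theta,\theta')=\sum_n2^{-n}\int
  d_n(\theta^{\otimes n},\theta'^{\otimes n})\,d\lambda^n.
$$
It is complete. Indeed, a $\rho$-Cauchy sequence $\theta_k$ converges in
measure to some $\theta$. For each $n$, the maps $\theta_k^{\otimes n}$
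converge in measure for $d_n$, and the limit can only be $\theta^{\otimes n}$.

\begin{lem}
\label{lem:move}
There are nonempty sets $G_q\subseteq\Theta_q:=\{\theta:m(\theta)=q\}$,
$q\in D$, with the following property. If $\theta\in G_q$ and $q_k\to q$ with
$q_k\in D$, then there are $\theta_k\in G_{q_k}$ with
$\rho(\theta_k,\theta)\to0$.
\end{lem}

\begin{proof}
Call $S\subseteq[0,1)$ \emph{small} if it is a finite union of dyadic
intervals and $\lambda(S)\le\delta$. Let $\Theta(S)$ be the space of
measurable maps $S\to X$, with convergence in measure. The point is that the
mean imposes no constraint on a small set. Precisely, let $q,q'\in D$,
$\theta\in\Theta_q$ and $\zeta\in\Theta(S)$. Then there is
$\theta'\in\Theta_{q'}$ with $\theta'|_S=\zeta$ and
\begin{equation}
\label{eq:extend}
  \lambda(\theta'_i\ne\theta_i)\le
  2\lambda(S\cap\{\zeta_i\ne\theta_i\})+|q_i-q'_i|\qquad(i\in I).
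\end{equation}
To see this, note that $\{\theta'_i=1\}\setminus S$ must have measure
$q'_i-\lambda(\zeta_i=1)$. This number lies in $[0,1-\lambda(S)]$ because
$\delta\le q'_i\le1-\delta$. We reach it by enlarging or shrinking
$\{\theta_i=1\}\setminus S$. Taking $q'=q$ in \eqref{eq:extend} shows that the
continuous restriction map $\Theta_q\to\Theta(S)$ is open.

The measurable maps $S^n\to X^n$ carry two Polish topologies of convergence in
measure, one for the product topology of $X^n$ and one for $d_n$. They are
comparable, so they have the same Borel sets by (F3). The map
$\zeta\mapsto\zeta^{\otimes n}$ is continuous for the first, hence Borel for
the second. By (F2), there is a comeager set $G(S)\subseteq\Theta(S)$ on which
it is continuous for the second, for every $n$. Put
$$
  G_q=\{\theta\in\Theta_q:\theta|_S\in G(S)
  \mbox{ for all nonempty small }S\}.
$$
The restriction maps are continuous and open, so $G_q$ is comeager in the
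nonempty Polish space $\Theta_q$. In particular it is dense.

Let $\theta\in G_q$ and $q_k\to q$. By density and \eqref{eq:extend} with
$S=\varnothing$, there are $\theta_k\in G_{q_k}$ that converge to $\theta$ in
measure. For every small $S$, it follows that
$\theta_k^{\otimes n}\to\theta^{\otimes n}$ in measure on $S^n$ for $d_n$.
Finally, any product of $n$ dyadic intervals of length at most $\delta/n$ lies
in $S^n$ for some small $S$. So finitely many sets $S^n$ cover $[0,1)^n$, and
$\rho(\theta_k,\theta)\to0$.
\end{proof}

Let $\Gamma$ be the $\rho$-closure of $\bigcup_{q\in D}G_q$. It is a nonempty
complete metric space, and $m(\theta)\in C$ for all $\theta\in\Gamma$. The
functions
$$
  h_n(\theta)=\lambda^n\big(g_n(\theta^{\otimes n})=m(\theta)\big)
$$
are upper semicontinuous on $\Gamma$, because $g_n$ is continuous for $d_n$
and the diagonal of $C\times C$ is closed.

Let $\theta\in G_q$. Choose distinct $q_k\in D\setminus\{q\}$ with $q_k\to q$,
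and take $\theta_k$ from Lemma \ref{lem:move}. The sets
$E_j=g_n^{-1}(\{q_k:k\ge j\})$ decrease to the empty set. They are closed for
$d_n$, since $\{q\}\cup\{q_k:k\ge j\}$ is closed and $g_n^{-1}(q)$ is open.
Hence
$$
  \limsup_{k\to\infty}h_n(\theta_k)\le
  \inf_j\lambda^n(\theta^{\otimes n}\in E_j)=0.
$$
So each set $\{h_n<1/l\}$ is open and dense in $\Gamma$. By Baire's theorem,
some $\theta\in\Gamma$ has $h_n(\theta)=0$ for all $n$. Its law contradicts
\eqref{eq:ident}. \qed

\appendix

\section{Facts from descriptive set theory}
\label{app:dst}

In this list $Y$ and $Z$ are Polish spaces. The numbers in (F1)--(F6) refer to
\cite{Kec95}.

\begin{itemize}
\item[(F1)] A Borel map $Y\to Z$ is continuous for some finer Polish topology
on $Y$ with the same Borel sets (13.11). Countably many Borel maps, or
indicators of Borel sets, can be treated at once by taking a product.

\item[(F2)] A Borel map $Y\to Z$ has a continuous restriction to some dense
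$G_\delta$ set (8.38).

\item[(F3)] An injective Borel map defined on a Borel set has a Borel image
and a Borel inverse (15.1, 15.2). In particular, a Borel subset of $Y\times Z$
with at most one point in each section is the graph of a Borel map with Borel
domain.

\item[(F4)] If $B\subseteq Y\times Z$ is Borel, then $(y,\mu)\mapsto\mu(B_y)$
is a Borel function on $Y\times\mathcal{P}(Z)$ (17.25). If $B$ is analytic,
then $\{(y,\mu):\mu(B_y)>t\}$ is analytic for every $t$ (29.26).

\item[(F5)] If $Z$ is nonempty, a Borel set $B\subseteq Y\times Z$ all of
whose sections $B_y$ are comeager contains the graph of a Borel map $Y\to Z$
(18.6).

\item[(F6)] There are a coanalytic set $D\subseteq\{0,1\}^\N$ and sets
$U,V\subseteq\{0,1\}^\N\times Z$, respectively analytic and coanalytic, such
that $U_c=V_c$ for $c\in D$ and $\{U_c:c\in D\}$ is the class of Borel subsets
of $Z$ (35.5).

\item[(F7)] The trees on $\N\times\N$ whose set of infinite branches contains
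the graph of a Borel map $\N^\N\to\N^\N$ form a $\Sig$-complete set
\cite[Lemma 5.3]{AK00}.
\end{itemize}

\begin{thebibliography}{99}

\bibitem{AK00}
S.~Adams and A.~S. Kechris.
Linear algebraic groups and countable Borel equivalence relations.
\emph{J. Amer. Math. Soc.} 13 (2000), 909--943.

\bibitem{Bla80}
D.~Blackwell.
There are no Borel SPLIFs.
\emph{Ann. Probab.} 8 (1980), 1189--1190.

\bibitem{BHMHY}
O.~Bousquet, S.~Hanneke, S.~Moran, R.~van Handel and A.~Yehudayoff.
A theory of universal learning.
In \emph{Proc. 53rd ACM Symposium on Theory of Computing}, 2021.

\bibitem{CK23}
D.~Cohen and A.~Kontorovich.
Local Glivenko-Cantelli.
In \emph{Proc. 36th Conference on Learning Theory}, 2023.

\bibitem{CKW}
D.~Cohen, A.~Kontorovich and R.~Weiss.
The empirical mean is minimax optimal for local Glivenko-Cantelli.
arXiv:2410.02835.

\bibitem{DDH}
T.~Devale, P.~Devulapalli and S.~Hanneke.
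Uniform convergence beyond Glivenko-Cantelli.
arXiv:2510.21506.

\bibitem{Kec95}
A.~S. Kechris.
\emph{Classical Descriptive Set Theory}.
Springer, 1995.

\bibitem{KW}
A.~S. Kechris and M.~Wolman.
Invariant uniformization.
arXiv:2405.15111.

\bibitem{LS60}
L.~Le~Cam and L.~Schwartz.
A necessary and sufficient condition for the existence of consistent
estimates.
\emph{Ann. Math. Statist.} 31 (1960), 140--150.

\bibitem{MPW83}
R.~D. Mauldin, D.~Preiss and H.~von Weizs\"acker.
Orthogonal transition kernels.
\emph{Ann. Probab.} 11 (1983), 970--988.

\bibitem{Mey73}
P.-A. Meyer.
Limites m\'ediales, d'apr\`es Mokobodzki.
In \emph{S\'eminaire de Probabilit\'es VII}, Lecture Notes in Math. 321,
Springer, 1973, 198--204.

\bibitem{Tal87}
M.~Talagrand.
The Glivenko-Cantelli problem.
\emph{Ann. Probab.} 15 (1987), 837--870.

\bibitem{TV21}
S.~Todor\v{c}evi\'c and Z.~Vidny\'anszky.
A complexity problem for Borel graphs.
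\emph{Invent. Math.} 226 (2021), 225--249.

\bibitem{VC71}
V.~N. Vapnik and A.~Ya. Chervonenkis.
On the uniform convergence of relative frequencies of events to their
probabilities.
\emph{Theory Probab. Appl.} 16 (1971), 264--280.

\end{thebibliography}

\end{document}
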